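# Exponent bounds for the local Rankin-Selberg convolution by cyclic descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushnell and Henniart obtained sharp bounds for the Artin and Swan exponents of a tensor product of Weil-Deligne representations. Their main lower bound rests on the Langlands correspondence and the conductor formula for pairs of cuspidal representations. We give a short proof on the Galois side, using Clifford theory, local class field theory and Hilbert's Theorem 90. Their other bounds follow in a few lines from the same preliminaries.

---

**1.** Throughout, $F$ is a non-Archimedean local field with finite residue field of characteristic $p$, and $\mathcal W_F$ is its Weil group. Irreducible smooth representations $\pi$ of $\mathrm{GL}_m(F)$ and $\pi'$ of $\mathrm{GL}_n(F)$ have a Rankin-Selberg exponent $\mathrm{Ar}(\pi\times\pi')$. It equals the Artin exponent of the tensor product of their Langlands parameters. In [1], Bushnell and Henniart estimate it by proving three theorems on such tensor products, each in an Artin and a Swan version. This paper gives a simpler proof of all six statements.

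**2.** A *representation* will mean a non-zero, finite-dimensional, complex representation of the Weil-Deligne group, semisimple on $\mathcal W_F$. Normalize its Artin and Swan exponents by
$$\eta(\sigma)=\mathrm{Ar}(\sigma)/\dim\sigma,\qquad \varsigma(\sigma)=\mathrm{Sw}(\sigma)/\dim\sigma .$$
The letter $\delta$ stands for either $\eta$ or $\varsigma$. We call $\sigma$ *$\delta$-minimal* when $\delta(\chi\otimes\sigma)\ge\delta(\sigma)$ for every character $\chi$ of $\mathcal W_F$. The main result is the following.

**Theorem A.** *For any representations $\sigma,\tau$ such that $\sigma$ is $\delta$-minimal,*
$$\delta(\sigma\otimes\tau)\ge\tfrac12\max\{\delta(\sigma),\delta(\tau)\}.$$

Its two companions have no minimality hypothesis.

**Theorem B.** *Any representations $\sigma,\tau$ satisfy*
$$\delta(\sigma\otimes\check\tau)\ge\tfrac12\big(\delta(\sigma\otimes\check\sigma)+\delta(\tau\otimes\check\tau)\big).$$
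*When both are indecomposable, $\delta(\sigma\otimes\check\tau)\ge\max\{\delta(\sigma\otimes\check\sigma),\delta(\tau\otimes\check\tau)\}$.*

**Theorem C.** *Let $E$ be either $\mathrm{Ar}$ or $\mathrm{Sw}$. For representations with $\dim\sigma=m$ and $\dim\tau=n$,*
$$E(\sigma\otimes\tau)\le nE(\sigma)+mE(\tau)-\min\{E(\sigma),E(\tau)\}.$$
*When both are indecomposable, $\delta(\sigma\otimes\tau)\le\max\{\delta(\sigma),\delta(\tau)\}$.*

These statements contain Theorems A, B, C, AS, BS and CS of [1]. The Langlands correspondence translates them into Corollaries A–C of [1], on $\mathrm{Ar}(\pi\times\pi')$. It plays no part in our proofs.

**3.** The deep point in [1] is the inequality $\varsigma(\sigma\otimes\check\sigma)\ge\frac12\varsigma(\sigma)$, for $\sigma$ irreducible and $\varsigma$-minimal ([1], 2.3 Lemma). It is proved there on $\mathrm{GL}_n(F)$, from the classification of cuspidal representations, the conductor formula of [4] and further results on simple strata. A case analysis of homogeneous and inhomogeneous representations then leads to Theorem A.

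We prove that inequality by induction along cyclic extensions of prime degree. At each step a character must be descended to the smaller field. Hilbert's Theorem 90 does this at the cost of the wild exponent of the extension, and the induction formula for conductors leaves exactly that much room. Two linear inequalities then replace the case analysis. A sum of squares replaces the inductive proof of Theorem B.

**4.** Several ingredients come from earlier work. The ultrametric inequality of 1.3 is due to Bushnell and Henniart ([2], 3.1 and [1], 4.3), building on Heiermann [5]. We reprove it by the Clifford-theoretic argument underlying those papers. Lapid [8] uses that argument, together with integrals of characters, to prove the ultrametric inequality for division algebras; he does not treat Theorem A.

The comparison of an inducing representation with its conjugates, in a cyclic extension of degree $p$, occurs in [3] for representations of Carayol type. Averaging against an element of trace one and controlled valuation is familiar from Tate [10], §3. The idea of twisting the second factor in Theorem A is in [1], 3.4.

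Kılıç has also studied Swan exponents of tensor products by Galois-theoretic methods. We know that work only through the accounts in [6] and [7], and so claim no priority for avoiding the Langlands correspondence as such.

**5.** Section 1 expresses the exponents through inner products of characters. The induction occupies section 2. Theorems A, B and C are deduced in sections 3, 4 and 5 respectively.

## 1. Exponents of pairs

**1.1.** A representation $\sigma$ consists of a smooth semisimple action of $\mathcal W_F$ on a space $V$ and a compatible nilpotent operator $\mathfrak n$. Representations of $\mathcal W_F$ are those with $\mathfrak n=0$. Every representation is a direct sum of indecomposable ones, and these have the form
$$\mathrm{Sp}_r(\sigma_0)=\sigma_0\otimes\mathrm{Sp}_r(1),$$
with $\sigma_0$ an irreducible representation of $\mathcal W_F$ ([11], 4.1.5). Here $\mathrm{Sp}_r(1)$ has dimension $r$, is trivial on the inertia group $\mathcal I_F$, and its nilpotent operator has a single Jordan block.

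Let $\mathcal W_F^x$, $x\ge0$, be the ramification groups in the upper numbering. They form a decreasing family of compact normal subgroups of $\mathcal W_F$, with $\mathcal W_F^0=\mathcal I_F$. The exponents are given by
$$\mathrm{Sw}(\sigma)=\int_0^\infty\operatorname{codim}_V V^{\mathcal W_F^x}\,dx,\qquad \mathrm{Ar}(\sigma)=\mathrm{Sw}(\sigma)+\operatorname{codim}_V(\operatorname{Ker}\mathfrak n)^{\mathcal I_F}$$
(see [9], VI §2; [11], 4.1.6; [12]). They are additive and invariant under contragredience.

Put
$$\delta(\sigma,\tau)=\delta(\sigma\otimes\check\tau).$$
This pairing is non-negative and symmetric, and $\delta(\sigma,1)=\delta(\sigma)$. Additivity gives
$$\delta(\sigma,\tau)=\sum_i\frac{\dim\sigma_i}{\dim\sigma}\,\delta(\sigma_i,\tau)\qquad\text{if }\sigma=\bigoplus_i\sigma_i. \tag{1.1.1}$$

**1.2.** Let $f_\sigma$ be the function $\operatorname{tr}\sigma/\dim\sigma$ on $\mathcal I_F$. Thus $\sigma_0$ and $\mathrm{Sp}_r(\sigma_0)$ give the same function. Write $\langle f,g\rangle_x$ for the mean value of $f\bar g$ on $\mathcal W_F^x$, and set
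$$h_x(\sigma,\tau)=\langle f_\sigma,f_\tau\rangle_x=\frac{\dim\operatorname{Hom}_{\mathcal W_F^x}(\tau,\sigma)}{\dim\sigma\,\dim\tau}.$$
Let $k(\sigma,\tau)$ be the dimension of the subspace $(\operatorname{Ker}\mathfrak n)^{\mathcal I_F}$ of $\sigma\otimes\check\tau$, divided by $\dim\sigma\dim\tau$. The formulas of 1.1 become
$$\varsigma(\sigma,\tau)=\int_0^\infty\big(1-h_x(\sigma,\tau)\big)\,dx,\qquad \eta(\sigma,\tau)=\varsigma(\sigma,\tau)+1-k(\sigma,\tau). \tag{1.2.1}$$

Suppose that $\sigma=\mathrm{Sp}_r(\sigma_0)$ and $\tau=\mathrm{Sp}_s(\tau_0)$. The space of $\sigma\otimes\check\tau$ is then $(\sigma_0\otimes\check\tau_0)\otimes\operatorname{Hom}(\mathbb C^s,\mathbb C^r)$. Inertia acts on the first factor. The nilpotent operator acts on the second, with kernel $\operatorname{Hom}_{\mathbb C[T]}(\mathbb C[T]/T^s,\mathbb C[T]/T^r)$, of dimension $\min\{r,s\}$. Hence
$$k(\sigma,\tau)=h_0(\sigma,\tau)\,\frac{\min\{r,s\}}{rs}=\frac{h_0(\sigma,\tau)}{\max\{r,s\}}. \tag{1.2.2}$$

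**1.3.** On indecomposable representations the pairing is ultrametric, although it need not vanish on the diagonal.

**Proposition.** *If $\sigma,\tau,\rho$ are indecomposable, then*
$$\delta(\sigma,\tau)\le\max\{\delta(\sigma,\rho),\delta(\rho,\tau)\}.$$
*In particular, $\delta(\tau,\tau)\le\delta(\rho,\tau)$.*

*Proof.* By Clifford's theorem, the restriction of an indecomposable representation to $\mathcal W_F^x$ is a multiple of the sum of one $\mathcal W_F$-orbit of irreducible representations. So $h_x(\rho,\tau)\ne0$ implies $f_\rho=f_\tau$ on $\mathcal W_F^x$, and likewise for the other pairs.

Consider the sets
$$X=\{x\ge0:h_x(\sigma,\rho)\neq0\},\qquad Y=\{x\ge0:h_x(\rho,\tau)\ne0\}.$$
Each is stable under increasing $x$, so one contains the other. Exchanging $\sigma$ and $\tau$ if necessary, assume $X\subset Y$. For $x\in X$, we have $f_\rho=f_\tau$ on $\mathcal W_F^x$, so $h_x(\sigma,\tau)=h_x(\sigma,\rho)$. For $x\notin X$, we have $h_x(\sigma,\tau)\ge0=h_x(\sigma,\rho)$. Therefore $\varsigma(\sigma,\tau)\le\varsigma(\sigma,\rho)$.

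If $0\notin X$, then $k(\sigma,\rho)=0$, and $\eta(\sigma,\tau)\le\eta(\sigma,\rho)$ follows. If $0\in X$, then $f_\sigma=f_\rho=f_\tau$, so the three pairs have the same $\varsigma$ and the same $h_0$. Now (1.2.2) gives $k(\sigma,\tau)\ge\min\{k(\sigma,\rho),k(\rho,\tau)\}$, which is the inequality for $\eta$.

The last assertion is the case $\sigma=\tau$. ∎

## 2. Cyclic descent

This section concerns representations of Weil groups only. Its object is the following result.

**Theorem.** *For every irreducible representation $\sigma$ of $\mathcal W_F$, there is a character $\phi$ of $\mathcal W_F$ such that $\varsigma(\sigma,\phi)\le2\varsigma(\sigma,\sigma)$.*

**2.1.** Let $K/F$ be cyclic of prime degree $\ell$, with Galois group $\Gamma$, ramification index $e$ and different $\mathfrak p_K^d$. Its *wild exponent* is $w=d-e+1$. This integer is non-negative, and it vanishes when $K/F$ is tame (which includes unramified).

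A subscript $K$ denotes restriction to $\mathcal W_K$. Exponents of representations of $\mathcal W_K$ are computed over $K$, and are invariant under conjugation by $\Gamma$. We use four standard facts.

1. For a representation $\theta$ of $\mathcal W_K$, one has $e\,\varsigma(\operatorname{Ind}_{K/F}\theta)=\varsigma(\theta)+w$. ([9], VI §2, Corollary to Proposition 4; in Swan form, [6], 2.1.4.)
2. If $K/F$ is tame, then $e\,\varsigma(\rho)=\varsigma(\rho_K)$ for every representation $\rho$ of $\mathcal W_F$. ([6], 2.1.3.)
3. Class field theory identifies the characters of $\mathcal W_K$ with those of $K^\times$, compatibly with $\Gamma$. A restricted character $\phi_K$ becomes $\phi\circ N_{K/F}$, and $\varsigma(\chi)$ is the least integer $c\ge0$ such that $\chi$ is trivial on $1+\mathfrak p_K^{c+1}$. ([9], XIII §4 and XV §2.)
4. Some $y\in\mathfrak p_K^{-w}$ has $\operatorname{Tr}_{K/F}y=1$. Indeed, by the definition of the different, the fractional ideal $\operatorname{Tr}_{K/F}(\mathfrak p_K^j)$ lies in $\mathfrak p_F$ only if $j\ge e-d=1-w$.

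**2.2.** A character that is close to its conjugate is close to a character coming from $F$.

**Lemma.** *Let $\gamma$ generate $\Gamma$, let $\chi$ be a character of $\mathcal W_K$, and put $c=\varsigma(\chi,\chi^\gamma)$. There is a character $\phi$ of $\mathcal W_F$ with $\varsigma(\chi,\phi_K)\le c+w$.*

*Proof.* View $\chi$ as a character of $K^\times$, and put $U=1+\mathfrak p_K^{c+w+1}$. Let $u\in U$ have norm $1$. With $y$ as in Fact 4, form the usual sum from the proof of Hilbert's Theorem 90:
$$x=\sum_{i=0}^{\ell-1}u_i\,\gamma^i(y),\qquad\text{where } u_0=1,\quad u_{i+1}=u\,\gamma(u_i).$$
Since $u_\ell=N_{K/F}u=1$, we have $u\,\gamma(x)=x$. Every $u_i$ lies in $U$, so
$$x-1=\sum_{i=0}^{\ell-1}(u_i-1)\,\gamma^i(y)\in\mathfrak p_K^{c+1}.$$
The definition of $c$ now gives $\chi(u)=\chi(x)/\chi(\gamma x)=1$.

It follows that $\chi=\phi\circ N_{K/F}$ on $U$, for a continuous character $\phi$ of the compact group $N_{K/F}(U)$. Extend $\phi$ to a character of $F^\times$. Then $\chi\phi_K^{-1}$ is trivial on $U$, as required. ∎

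**2.3.** For an irreducible representation $\sigma$ of $\mathcal W_F$ on $V$, let $G(\sigma)$ be its image in $\mathrm{PGL}(V)$. This group is finite: $\sigma(\mathcal I_F)$ is finite, so some power of a Frobenius element centralizes the image of $\sigma$ and acts as a scalar.

**Lemma.** *Let $\sigma$ be irreducible, with $\dim\sigma>1$. There exist a cyclic extension $K/F$ of prime degree and an irreducible representation $\tau$ of $\mathcal W_K$, with $|G(\tau)|<|G(\sigma)|$, such that either*

(a) *$K/F$ is tame and $\sigma_K=\tau$, or*

(b) *$\sigma=\operatorname{Ind}_{K/F}\tau$.*

*Proof.* Write $G(\sigma)=\operatorname{Gal}(L/F)$, so that $L\ne F$. Let $K/F$ be any cyclic subextension of $L/F$ of prime degree, and $\tau$ an irreducible component of $\sigma_K$. Then $G(\tau)$ is a quotient of $\operatorname{Gal}(L/K)$. By Clifford theory in prime index, either $\sigma_K=\tau$ or $\sigma=\operatorname{Ind}_{K/F}\tau$. So it suffices to find such a $K$ for which $K/F$ is tame or $\sigma_K$ is reducible.

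The maximal tame subextension of $L/F$ is Galois, with solvable group. If it is not $F$, it contains a suitable $K$.

Otherwise, $G(\sigma)$ is a $p$-group. Choose $z\in\mathcal W_F$ whose image in $G(\sigma)$ is central of order $p$. The relation
$$\sigma(g)\sigma(z)\sigma(g)^{-1}=\omega(g)\,\sigma(z),\qquad g\in\mathcal W_F,$$
defines a character $\omega$ of $G(\sigma)$. As $\sigma(z)^p$ is scalar, $\omega^p=1$. As $\sigma(z)$ is not scalar, Schur's lemma gives $\omega\neq1$. Let $K$ be the fixed field of $\operatorname{Ker}\omega$. The non-scalar operator $\sigma(z)$ commutes with $\sigma(\mathcal W_K)$, so $\sigma_K$ is reducible. ∎

**2.4.** *Proof of the theorem.* We use induction on $|G(\sigma)|$, letting the base field vary. If $\dim\sigma=1$, take $\phi=\sigma$. Otherwise, choose $K$ and $\tau$ as in 2.3 Lemma. For every representation $\rho$ of $\mathcal W_F$,
$$e\,\varsigma(\sigma,\rho)=\varsigma(\tau,\rho_K)+w. \tag{2.4.1}$$
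In case (a), this is Fact 2. In case (b), it is Fact 1, because $\sigma\otimes\check\rho=\operatorname{Ind}_{K/F}(\tau\otimes\check\rho_K)$. Put
$$M=\varsigma(\tau,\sigma_K)=\frac1\ell\sum_{\gamma\in\Gamma}\varsigma(\tau,\tau^\gamma).$$
The second equality holds in case (a) because every $\tau^\gamma$ is isomorphic to $\sigma_K$, and in case (b) because $\sigma_K=\bigoplus_\gamma\tau^\gamma$.

By 1.3 Proposition, each term of this sum is at least $\varsigma(\tau,\tau)$. The inductive hypothesis therefore provides a character $\chi$ of $\mathcal W_K$ with
$$t:=\varsigma(\tau,\chi)\le2\varsigma(\tau,\tau)\le2M.$$

Let $c=\min_{\gamma\ne1}\varsigma(\chi,\chi^\gamma)$. We claim that $c\le2M$ as well. This is clear if $c\le t$, so suppose $c>t$. For each $\gamma\ne1$, two applications of 1.3 Proposition give
$$c\le\varsigma(\chi,\chi^\gamma)\le\max\{\varsigma(\chi,\tau),\ \varsigma(\tau,\tau^\gamma),\ \varsigma(\tau^\gamma,\chi^\gamma)\}.$$
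The first and third terms in the maximum equal $t$, so $\varsigma(\tau,\tau^\gamma)\ge c$. Hence $M\ge(1-\ell^{-1})c\ge c/2$, proving the claim.

Every $\gamma\neq1$ generates $\Gamma$, so 2.2 Lemma yields a character $\phi$ of $\mathcal W_F$ with $\varsigma(\chi,\phi_K)\le c+w$. By 1.3 Proposition again,
$$\varsigma(\tau,\phi_K)\le\max\{t,\,c+w\}\le2M+w.$$
Applying (2.4.1), first with $\rho=\phi$ and then with $\rho=\sigma$, we obtain
$$e\,\varsigma(\sigma,\phi)\le2M+2w=2e\,\varsigma(\sigma,\sigma).\qquad∎$$

## 3. The minimal lower bound

**3.1.** The theorem of section 2 extends to indecomposable representations and to both exponents.

**Proposition.** *If $\tau$ is indecomposable, there is a character $\chi$ of $\mathcal W_F$ such that $\delta(\tau,\chi)\le2\delta(\tau,\tau)$.*

*Proof.* Write $\tau=\mathrm{Sp}_r(\tau_0)$. If $\dim\tau_0=1$, take $\chi=\tau_0$. Then $\delta(\tau,\chi)=\delta(\tau,\tau)$, by (1.2.1) and (1.2.2).

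Suppose $\dim\tau_0>1$. Since $f_\tau=f_{\tau_0}$, section 2 gives a character $\chi$ with $\varsigma(\tau,\chi)\le2\varsigma(\tau,\tau)$. It remains to treat $\eta$.

The restriction of $\tau_0$ to $\mathcal I_F$ is a multiple of a sum of $b$ distinct irreducible representations, all of the same dimension $a$. Thus $h_0(\tau,\tau)=1/(ba^2)$. If $ba^2=1$, inertia would act by scalars. As $\mathcal W_F/\mathcal I_F$ is cyclic, the image of $\tau_0$ would then be abelian, which is impossible. So $k(\tau,\tau)\le h_0(\tau,\tau)\le\frac12$, and
$$\eta(\tau,\chi)\le\varsigma(\tau,\chi)+1\le2\big(\varsigma(\tau,\tau)+\tfrac12\big)\le2\eta(\tau,\tau).\qquad∎$$

**3.2.** *Proof of Theorem A.* After replacing $\tau$ by $\check\tau$, we must show that
$$2\delta(\sigma,\tau)\ge\delta(\sigma)\quad\text{and}\quad2\delta(\sigma,\tau)\ge\delta(\tau).$$
By (1.1.1) and symmetry, we may take $\tau$ indecomposable. Choose $\chi$ as in 3.1 Proposition. We may also assume $\delta(\tau,\chi)\le\delta(\tau)$, since otherwise $\chi$ can be replaced by the trivial character.

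We claim that every representation $\rho$, minimal or not, satisfies
$$2\delta(\rho,\tau)\ge\delta(\rho,\chi), \tag{3.2.1}$$
$$2\delta(\rho,\tau)\ge\delta(\tau)+\delta(\rho,\chi)-\delta(\rho). \tag{3.2.2}$$
By (1.1.1) again, we may take $\rho$ indecomposable. From 1.3 Proposition,
$$\delta(\rho,\chi)\le\max\{\delta(\rho,\tau),\delta(\tau,\chi)\}. \tag{3.2.3}$$
Since $\delta(\tau,\chi)\le2\delta(\tau,\tau)\le2\delta(\rho,\tau)$, this proves (3.2.1). If $\delta(\rho)\ge\delta(\tau)$, then (3.2.2) follows from (3.2.1).

Suppose instead that $\delta(\rho)<\delta(\tau)$. The inequality $\delta(\tau,1)\le\max\{\delta(\tau,\rho),\delta(\rho,1)\}$ forces $\delta(\tau)\le\delta(\rho,\tau)$. As $\delta(\tau,\chi)\le\delta(\tau)$, (3.2.3) then gives $\delta(\rho,\chi)\le\delta(\rho,\tau)$. Adding these two bounds and using $\delta(\rho)\ge0$, we get (3.2.2).

Now take $\rho=\sigma$. Minimality says that $\delta(\sigma,\chi)=\delta(\chi^{-1}\otimes\sigma)\ge\delta(\sigma)$, so (3.2.1) and (3.2.2) give the two required inequalities. ∎

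## 4. The symmetric bound

*Proof of Theorem B.* The assertion about indecomposable representations is contained in 1.3 Proposition. For arbitrary $\sigma$ and $\tau$, (1.2.1) gives
$$2\varsigma(\sigma,\tau)-\varsigma(\sigma,\sigma)-\varsigma(\tau,\tau)=\int_0^\infty\langle f_\sigma-f_\tau,\,f_\sigma-f_\tau\rangle_x\,dx\ge0.$$
This settles the case $\delta=\varsigma$.

For $\sigma=\bigoplus_i\mathrm{Sp}_{r_i}(\sigma_i)$ and an integer $j\ge1$, define a function on $\mathcal I_F$ by
$$f_{\sigma,j}=\frac1{\dim\sigma}\sum_{i:\ r_i\ge j}\operatorname{tr}\sigma_i .$$
There are exactly $\min\{r,s\}$ integers $j\ge1$ with $j\le r$ and $j\le s$. So (1.2.2), summed over pairs of indecomposable summands, gives $k(\sigma,\tau)=\sum_j\langle f_{\sigma,j},f_{\tau,j}\rangle_0$. Consequently,
$$k(\sigma,\sigma)+k(\tau,\tau)-2k(\sigma,\tau)=\sum_j\langle f_{\sigma,j}-f_{\tau,j},\,f_{\sigma,j}-f_{\tau,j}\rangle_0\ge0.$$
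By (1.2.1), the sum of the two displayed inequalities is the case $\delta=\eta$. ∎

## 5. The upper bound

*Proof of Theorem C.* For indecomposable $\sigma$ and $\tau$, 1.3 Proposition gives
$$\delta(\sigma\otimes\tau)=\delta(\sigma,\check\tau)\le\max\{\delta(\sigma,1),\delta(1,\check\tau)\}=\max\{\delta(\sigma),\delta(\tau)\}.$$

In general, write $\sigma=\bigoplus_i\sigma_i$ and $\tau=\bigoplus_j\tau_j$, with indecomposable summands of dimensions $m_i$ and $n_j$. Put $a_i=E(\sigma_i)$ and $b_j=E(\tau_j)$. By the case just treated,
$$E(\sigma_i\otimes\tau_j)\le\max\{n_ja_i,\,m_ib_j\}\le n_ja_i+m_ib_j-\min\{a_i,b_j\}.$$
On non-negative numbers, $\min\{a,b\}$ is subadditive in each variable, so
$$\sum_{i,j}\min\{a_i,b_j\}\ge\min\{E(\sigma),E(\tau)\}.$$
Summing over $i$ and $j$ completes the proof. ∎
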